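\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\title{A short proof of the DeBiasio--Lo theorem\\ on spanning trees with few branch vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio and Lo showed that a connected $n$-vertex graph with minimum degree at least $(\frac1{s+3}+o(1))n$ has a spanning tree in which at most $s$ vertices have degree three or more. Their proof combines the regularity lemma, the absorbing method and a structure theorem for $2$-matchings. We give a short elementary proof that uses none of these. It applies as soon as $n$ is polynomially large in the parameters.
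\end{abstract}

\section{Introduction}

The vertices of degree at least three in a tree are its \emph{branch vertices}. A spanning tree without branch vertices is a Hamiltonian path, and by Dirac's theorem~\cite{Dir} an $n$-vertex graph $G$ has one if its minimum degree $\delta(G)$ is at least $(n-1)/2$. Gargano, Hammar, Hell, Stacho and Vaccaro~\cite{GHHSV}, who were studying switches in optical networks, showed that for connected graphs $\delta(G)\ge (n-1)/3$ is enough if one branch vertex is allowed. Flandrin, Kaiser, Ku\v{z}el, Li and Ryj\'a\v{c}ek~\cite{FKKLR} asked whether about $n/(s+3)$ is enough for $s$ branch vertices. The minimum degree case of the precise conjecture reads as follows.

\begin{conjecture}[Ozeki and Yamashita~\cite{OY}]\label{conj}
Let $s\ge1$. Every connected $n$-vertex graph $G$ with $\delta(G)\ge\frac{n-s}{s+3}$ has a spanning tree with at most $s$ branch vertices.
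\end{conjecture}

DeBiasio and Lo established the asymptotic form of the conjecture. A chain of $s+3$ cliques shows that the constant $\frac1{s+3}$ cannot be lowered~\cite[Example~1.3]{DL}.

\begin{theorem}[DeBiasio and Lo~\cite{DL}]\label{thm:main}
For every integer $s\ge1$ and every $\gamma>0$ there is an $n_0$ with the following property. If $G$ is a connected graph on $n\ge n_0$ vertices and $\delta(G)\ge(\frac1{s+3}+\gamma)n$, then $G$ has a spanning tree with at most $s$ branch vertices.
\end{theorem}

The only earlier proof that we know is the original one. It relies on Szemer\'edi's regularity lemma with a randomized version of the reduced graph, an absorbing lemma of DeBiasio and Nelsen~\cite{DN}, and Pulleyblank's structure theorem for $2$-matchings. The purpose of this paper is to prove Theorem~\ref{thm:main} using only Hall's theorem, P\'osa's degree condition for Hamiltonicity and Chernoff's bound. As a by-product, $n_0$ can be taken polynomial in $s$ and $1/\gamma$. We do not settle Conjecture~\ref{conj} itself.

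Section~\ref{sec:overview} describes the argument and its sources. In Section~\ref{sec:partition} we partition the graph, state the main lemma (Lemma~\ref{lem:main}) and derive Theorem~\ref{thm:main} from it. Section~\ref{sec:bottleneck} chooses the branch vertices, Section~\ref{sec:hall} gives a variant of Hall's theorem, and Section~\ref{sec:tree} combines the two to prove Lemma~\ref{lem:main}.

\subsection{Notation}

We write $[t]=\{1,\dots,t\}$. In a graph $H$, we let $|H|$ be the number of vertices, $N(S)$ the set of vertices with a neighbor in $S$, and $\ol S=V(H)\setminus S$. For sets $S,X\subseteq V(H)$, which may overlap, $e(S,X)$ is the number of \emph{ordered} pairs $(u,v)\in S\times X$ with $uv\in E(H)$.

Throughout, $s$ and $\gamma$ are fixed, and we may assume that $\frac1{s+3}+\gamma\le1$. Put
\[
\eps:=\gamma^2/10\qquad\text{and}\qquad d:=\Big(\frac1{s+3}+\gamma-5\eps\Big)n .
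\]
Thus $n<(s+3)d$ and $d+5\eps n\le n$, and the hypothesis of Theorem~\ref{thm:main} is $\delta(G)\ge d+5\eps n$. We always assume that $n$ is large. Every inequality that needs this holds once $n\ge(s/\eps)^{C}$, for an absolute constant $C$.

\section{Overview of the proof}\label{sec:overview}

As in~\cite{DL}, we split $G$ into parts without sparse cuts, span each part by a tree, and join the trees. The main task is to span a part on fewer than $(t+3)d$ vertices with only $t$ branch vertices.

Suppose that we have chosen the set $B$ of vertices that may branch, and a short path through $B$. Any further path with an end in $N(B)$ can be attached to $B$ at no cost. So we would like each remaining vertex outside $N(B)$ to choose a neighbor as its parent, with no parent chosen twice and no cycle formed. Apart from the cycles, this is a matching problem. A rotation argument shows that if Hall's condition holds with a little room, then all cycles can be made long, and hence few. We also forbid a small random set of vertices from being parents. These vertices become leaves, and we hang the few cycles on them.

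It remains to choose $B$ so that $N(B)$ meets every set $S$ that nearly violates Hall's condition, in the sense that almost all edges from $S$ go to a smaller set $X$. As there are no sparse cuts, $X$ then sends many edges to $\ol S$. We add a small multiple of their number to the deficiency $|S|-|X|$, and subtract a large multiple of the number of edges from $S$ to $\ol X$. The resulting function is positive on every near-violation, and it is supermodular. So a single maximizer detects all near-violations at once, and $B$ can be chosen greedily from it.

Several ingredients are borrowed. The use of P\'osa's theorem for small parts, the count of branch vertices when the parts are joined, and the greedy choice leading to $(\sqrt t+1)^2$ all come from~\cite{DL}. Separating bipartite parts from robustly non-bipartite ones goes back to K\"uhn, Lo, Osthus and Staden~\cite{KLOS} and to~\cite{DN}. We obtain such a partition by optimizing a score like the one used in correlation clustering~\cite{BBC}. Rotations that may split off cycles were used by Lo and Patel~\cite{LP} to find $1$-factors with few cycles in robust expanders. The supermodularity of the usual deficiency is classical; see Ore~\cite{Ore}.

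\section{Robust partitions}\label{sec:partition}

To treat bipartite and non-bipartite parts together, we equip each part $H$ with two \emph{sides} $V_1,V_2$. Either $V_1=V_2=V(H)$, or $\{V_1,V_2\}$ is a bipartition of $H$. In both cases $N(V_1)\subseteq V_2$ and $N(V_2)\subseteq V_1$.

\begin{definition}
A nonempty graph $H$ on at most $n$ vertices, with sides $V_1,V_2$, is \emph{robust} if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\delta(H)\ge2\eps n$;
\item\label{R2} at most $\eps^2n$ vertices of $H$ have degree less than $d+4\eps n$;
\item\label{R3} $e(S,\ol X)+e(\ol S,X)\ge\eps^6n^2$ whenever $i\in[2]$, $S\subseteq V_i$, $X\subseteq V_{3-i}$ and $|V_i\setminus S|,|X|\ge\eps n$.
\end{enumerate}
\end{definition}

By \ref{R1} and \ref{R2}, a robust graph has more than $d$ vertices.

\begin{lemma}\label{lem:partition}
Every $n$-vertex graph $G$ with $\delta(G)\ge d+5\eps n$ has robust subgraphs whose vertex sets partition $V(G)$.
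\end{lemma}

\begin{proof}
A \emph{pattern} is a graph on $V(G)$ in which every component is complete or complete bipartite. Choose a pattern $K$ that maximizes
\[
|E(G)\cap E(K)|-\eps^3|E(K)|,
\]
and let $G':=G\cap K$. Each component of $K$ induces a subgraph $H$ of $G'$. Its sides are both $V(H)$ if the component is complete, and are the two classes of the component otherwise. We show that $H$ is robust.

Comparing $K$ with the complete graph on $V(G)$ gives
\begin{equation}\label{eq:loss}
\sum_{v\in V(G)}\big(\deg_G(v)-\deg_{G'}(v)\big)\le\eps^3n^2,
\end{equation}
and \ref{R2} follows.

For any vertices $u,v$, we obtain another pattern by moving $v$ to the clique or class of $K$ that contains $u$. By maximality, $\deg_{G'}(v)\ge|N_G(v)\cap N_K(u)|-\eps^3n$. Average this over $u$, and use $K\supseteq G'$, \eqref{eq:loss} and $\delta(G)\ge\gamma n$. We get
\[
\deg_{G'}(v)\ge\frac1n\sum_{w\in N_G(v)}\deg_K(w)-\eps^3n\ge(\gamma^2-2\eps^3)n\ge2\eps n,
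\]
which is \ref{R1}.

Finally, let $S$ and $X$ be as in \ref{R3}, with complements taken in $V(H)$. Let $F$ be the set of edges of $K$ that join $S$ to $\ol X$ or $\ol S$ to $X$. The other edges of $K$ in $V(H)$ are exactly those inside $S\cap X$, those inside $\ol S\cap\ol X$, and those between $S\setminus X$ and $X\setminus S$. Hence $K-F$ is a pattern, and $|F\cap E(G)|\ge\eps^3|F|$ by maximality. In $K$, each vertex of $X$ is adjacent to all vertices of $V_i\setminus S$ other than itself, so $|F|\ge\eps n(\eps n-1)/2\ge\eps^3n^2$. Therefore $e(S,\ol X)+e(\ol S,X)\ge|F\cap E(G)|\ge\eps^6n^2$.
\end{proof}

For $r\in V(H)$, an \emph{$(r,t)$-tree} of $H$ is a spanning tree that has at most $t$ branch vertices even after a new pendant edge is attached at $r$. The following is our main lemma.

\begin{lemma}\label{lem:main}
Let $t\in[s]$ and let $H$ be a robust graph with $|H|<(t+3)d$. Then $H$ has an $(r,t)$-tree for every $r\in V(H)$.
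\end{lemma}

The proof occupies Sections~\ref{sec:bottleneck}--\ref{sec:tree}. To derive Theorem~\ref{thm:main}, we also need a classical result for the smallest parts.

\begin{theorem}[P\'osa~\cite{Pos}]\label{thm:posa}
Let $H$ be a graph on at least three vertices. Suppose that for each integer $\ell$ with $1\le\ell<|H|/2$, fewer than $\ell$ vertices have degree at most $\ell$. Then $H$ has a Hamiltonian cycle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_1,\dots,H_k$ be given by Lemma~\ref{lem:partition}. If $k=1$, apply Lemma~\ref{lem:main} with $t=s$. So let $k\ge2$ and put $m_j:=\lfloor|H_j|/d\rfloor$. Then $m_j\ge1$ and $\sum_jm_j\le s+2$, so $m_j\le s+1$.

Each $H_j$ has an $(r,m_j-1)$-tree for every $r\in V(H_j)$. For $m_j\ge2$, this follows from Lemma~\ref{lem:main}. For $m_j=1$, we have $|H_j|/2<d$, so Theorem~\ref{thm:posa} applies: use \ref{R1} when $\ell<2\eps n$ and \ref{R2} otherwise. This gives a Hamiltonian path starting at $r$.

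As $G$ is connected, we can order the parts so that for each $j\ge2$ there is an edge $r_ju_j$ of $G$ with $r_j$ in $H_j$ and $u_j$ in an earlier part. Put $r_1:=u_2$. Take an $(r_j,m_j-1)$-tree in each $H_j$, and add these $k-1$ edges to form a spanning tree of $G$. One extra edge at each of $r_1,\dots,r_k$ has been allowed for, so only $u_3,\dots,u_k$ can be additional branch vertices. The total number is at most
\[
\sum_{j\in[k]}(m_j-1)+(k-2)\le s.\qedhere
\]
\end{proof}

\section{Bottlenecks}\label{sec:bottleneck}

In this section $H$ is a robust graph with sides $V_1,V_2$. A \emph{bottleneck} is a pair $(S,X)$ such that, for some $i\in[2]$,
\[
S\subseteq V_i,\qquad X\subseteq V_{3-i},\qquad |X|<|S|\le|V_i|-\eps n,
\]
and each vertex of $S$ has at most $2n^{2/3}$ neighbors outside $X$. For arbitrary $S,X\subseteq V(H)$, define
\[
\Phi(S,X):=|S|-|X|+\frac{\eps}{n}\,e(\ol S,X)-\frac1{\eps n}\,e(S,\ol X).
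\]
Clearly $\Phi(S,X)=\Phi(\ol X,\ol S)$. Moreover, for all $A,Y,S,X\subseteq V(H)$,
\begin{equation}\label{eq:super}
\Phi(A\cup S,Y\cup X)+\Phi(A\cap S,Y\cap X)\ge\Phi(A,Y)+\Phi(S,X).
\end{equation}
Indeed, we can write
\[
\Phi(S,X)=\sum_{v\in S}\Big(1-\frac{\deg(v)}{\eps n}\Big)-\sum_{v\in X}\Big(1-\frac{\eps\deg(v)}{n}\Big)+\Big(\frac1{\eps n}-\frac\eps n\Big)e(S,X).
\]
The two sums satisfy \eqref{eq:super} with equality. The function $e(\cdot,\cdot)$ satisfies it too, as one sees by considering each ordered pair of adjacent vertices.

\begin{lemma}\label{lem:phi}
Let $S,X\subseteq V(H)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $(S,X)$ is a bottleneck, then $\Phi(S,X)>0$.
\item If $\Phi(S,X)>0$, then $S$ and $X$ are nonempty and $e(S,X)\ge d\max\{|S|,|X|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $e(S,\ol X)\le2n^{5/3}$. Since $S\neq\emptyset$, \ref{R1} gives $|X|\ge\eps n$. So \ref{R3} gives $e(\ol S,X)\ge\eps^6n^2-2n^{5/3}$, and hence $\Phi(S,X)\ge\eps^7n-2(\eps+1/\eps)n^{2/3}>0$.

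(ii) Since $e(\ol S,X)\le n|X|$, the assumption implies
\[
|S|>(1-\eps)|X|\qquad\text{and}\qquad e(S,\ol X)<\eps n|S|.
\]
Thus some vertex of $S$ has fewer than $\eps n$ neighbors outside $X$. By \ref{R1} we have $|X|>\eps n$, and so $|S|>\eps n/2$. Now \ref{R2} gives
\[
e(S,X)\ge(d+4\eps n)|S|-\eps^2n^2-\eps n|S|\ge(d+\eps n)|S|.
\]
The right side is at least $d|S|$, and also at least $(d+\eps n)(1-\eps)|X|\ge d|X|$.
\end{proof}

We can now choose the branch vertices. The count at the end of the next proof is the one in \cite[Lemma~4.2]{DL}.

\begin{lemma}\label{lem:hubs}
If $t\ge1$ and $|H|<(t+3)d$, then there is a set $B\subseteq V(H)$ with $1\le|B|\le t$ such that $N(B)$ meets $S$ whenever $\Phi(S,X)>0$.
\end{lemma}

\begin{proof}
Let $(A,Y)$ maximize $\Phi$. Replacing it by $(\ol Y,\ol A)$ if necessary, we may assume that $|A|+|Y|\le|H|$. Put $A_0:=A$. For $j=1,\dots,t$, let $b_j$ be a vertex of $H$ with the most neighbors in $A_{j-1}$, and put $A_j:=A_{j-1}\setminus N(b_j)$. Let $B:=\{b_1,\dots,b_t\}$.

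Suppose that $\Phi(S,X)>0$ and $S\cap N(B)=\emptyset$. By \eqref{eq:super} and the maximality of $(A,Y)$,
\[
\Phi(A\cap S,Y\cap X)\ge\Phi(S,X)>0.
\]
By Lemma~\ref{lem:phi}(ii), some vertex has at least $d$ neighbors in $A\cap S\subseteq A_t$. Hence $|A_t|\ge d$, and each $b_j$ has at least $d$ neighbors in $A_{j-1}$. Since $\Phi(A,Y)>0$, the same lemma shows that $b_1$ has at least $e(A,Y)/|Y|\ge d|A|/|Y|$ neighbors in $A$. Altogether $|A|\ge d|A|/|Y|+td$, that is, $1\ge d/|Y|+td/|A|$. By the Cauchy--Schwarz inequality,
\[
|H|\ge\big(|Y|+|A|\big)\Big(\frac d{|Y|}+\frac{td}{|A|}\Big)\ge(1+\sqrt t)^2d\ge(t+3)d,
\]
a contradiction.
\end{proof}

\section{Hall's theorem without short cycles}\label{sec:hall}

An \emph{arc} of a graph is an ordered pair $(x,y)$ of adjacent vertices, with \emph{tail} $x$ and \emph{head} $y$. For $L\ge2$, an \emph{$L$-system} is a set of arcs with distinct tails and distinct heads that contains no directed cycle of length at most $L$. Here two opposite arcs form a cycle of length two. An $L$-system therefore partitions the vertices into directed paths, possibly single vertices, and directed cycles of length more than $L$.

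\begin{lemma}\label{lem:hall}
Let $H$ be a graph, let $W,Y\subseteq V(H)$, and let $M_0$ be an $L$-system with no tail in $W$ and no head in $Y$. Suppose that for all $S\subseteq W$ and $X\subseteq Y$ with $|X|<|S|$, some vertex of $S$ has more than $L$ neighbors in $Y\setminus X$. Then $M_0$ can be extended to an $L$-system by adding one arc from each vertex of $W$ to $Y$.
\end{lemma}

\begin{proof}
Consider the $L$-systems obtained from $M_0$ by adding as many arcs from $W$ to $Y$ as possible. A \emph{state} is a pair $(M,x)$, where $M$ is such a system and $x\in W$ is not a tail of $M$. Suppose for a contradiction that there is a state $(M^*,x^*)$.

In a state $(M,x)$, call a neighbor $y\in Y$ of $x$ a \emph{pivot} if $M$ contains no directed path from $y$ to $x$ with fewer than $L$ arcs. At most one arc enters each vertex, so all but at most $L$ of the neighbors of $x$ in $Y$ are pivots. If $y$ is a pivot, then adding $(x,y)$ creates no cycle of length at most $L$. By maximality, $M$ must already contain an arc $(z,y)$. This arc is not in $M_0$, so $z\in W$. Replacing $(z,y)$ by $(x,y)$ gives a new state $(M',z)$. We call this a \emph{rotation at $y$}.

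Consider all states $(M,x)$ that can be reached from $(M^*,x^*)$ by zero or more rotations. Let $S$ be the set of their vertices $x$, and $X$ the set of their pivots. Then every vertex of $S$ has at most $L$ neighbors in $Y\setminus X$.

Given $y\in X$, take a sequence of rotations from $(M^*,x^*)$ that includes a rotation at $y$. A rotation changes only the arc entering its own pivot. So the first rotation at $y$ removes an arc $(z_y,y)$ of $M^*$, and $z_y\in S$. As $M^*$ has distinct tails, none equal to $x^*$, the map $y\mapsto z_y$ is an injection from $X$ to $S\setminus\{x^*\}$. Thus $|X|<|S|$, contrary to the hypothesis.
\end{proof}

\section{Spanning trees in robust graphs}\label{sec:tree}

We first record that robust graphs contain short connecting paths.

\begin{observation}\label{obs:connect}
If $H$ is robust and $Z\subseteq V(H)$ has size at most $\sqrt n$, then any two vertices of $H-Z$ are joined in $H-Z$ by a path on at most $3/\eps$ vertices.
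\end{observation}

\begin{proof}
We have $\delta(H-Z)\ge\eps n$, so each component of $H-Z$ has at least $\eps n$ vertices in each side. If $C$ were the vertex set of one of several components, then $S:=C\cap V_1$ and $X:=C\cap V_2$ would contradict \ref{R3}, since $e(S,\ol X)+e(\ol S,X)\le2n|Z|$. Hence $H-Z$ is connected. On a shortest path, the first, fourth, seventh, \dots\ vertices have disjoint neighborhoods in $H-Z$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $B$ be given by Lemma~\ref{lem:hubs}. By Lemma~\ref{lem:phi}(i),
\begin{equation}\label{eq:nobottle}
\text{there is no bottleneck $(S,X)$ with $S\cap N(B)=\emptyset$.}
\end{equation}
We can label the sides so that $|V_1|\ge|V_2|$ and $N(B)$ meets $V_1$. This is clear if the sides have equal size. If $|V_1|>|V_2|$, it holds because $\Phi(V_1,V_2)=|V_1|-|V_2|>0$. Then $V_1$ contains the whole neighborhood of some vertex of $B$, so
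\begin{equation}\label{eq:free}
|V_1\cap N(B)|\ge2\eps n.
\end{equation}

Next we find a path $P$ that starts at $r$, contains $B$, and ends in $V_2$. To do so, visit the vertices of $B\setminus\{r\}$ one at a time using Observation~\ref{obs:connect}, avoiding earlier vertices and later targets. Then add one more vertex if the path does not yet end in $V_2$. We have $|P|\le3s/\eps+2\le\sqrt n$. Put
\[
R:=V(H)\setminus V(P),\qquad R_i:=R\cap V_i,\qquad W:=R\setminus N(B).
\]
Since $P$ ends in $V_2$, we have $|R_1|\ge|R_2|$.

Each vertex of $V_1$ has at least $\eps n$ neighbors in $R_2$. Keep each vertex of $R_2$ independently with probability $n^{-1/2}$. By Chernoff's bound, we obtain a set $Q\subseteq R_2$ with $|Q|\le2\sqrt n$ in which every vertex of $V_1$ has at least $n^{1/3}$ neighbors. Let $L:=n^{2/3}$, so that $|P|+|Q|\le L$.

We now build an $L$-system inside $R$ whose set of tails is $W$ and which has no head in $Q$. We begin with the tails in $W\setminus V_1$. If $V_1=V_2$, there are none, and we put $M_0:=\emptyset$. Otherwise, we claim that $W\cap V_2$ can be matched into $R_1$. If not, Hall's theorem gives $S\subseteq W\cap V_2$ such that $X:=N(S)\cap R_1$ is smaller than $S$. As $|S|\le|R_2|\le|R_1|$, there is a vertex in $R_1\setminus X$. It has no neighbor in $S$, so $|V_2\setminus S|\ge2\eps n$ by \ref{R1}. All neighbors of $S$ outside $X$ lie on $P$, so $(S,X)$ is a bottleneck, contrary to \eqref{eq:nobottle}. Let $M_0$ be the resulting matching, directed from $W\cap V_2$ to $R_1$.

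In both cases $M_0$ is an $L$-system with no tail in $V_1$ and no head in $V_2$. We extend it by Lemma~\ref{lem:hall}, with $W\cap V_1$ in place of $W$ and with $Y:=R_2\setminus Q$. To check the hypothesis, let $S\subseteq W\cap V_1$ and $X\subseteq Y$ satisfy $|X|<|S|$. By \eqref{eq:free} we have $|S|\le|V_1|-\eps n$. So by \eqref{eq:nobottle}, some vertex of $S$ has more than $2L$ neighbors outside $X$. They all lie in $V_2$, and at most $L$ of them lie in $V(P)\cup Q$, so more than $L$ lie in $Y\setminus X$. This gives the required system.

The system partitions $R$ into directed paths and at most $n/L=n^{1/3}$ directed cycles. The last vertex of each path is not a tail, so it lies in $N(B)$, and we join it to a neighbor in $B$. Together with $P$, these paths now form a tree. Every vertex of $Q$ is a leaf of this tree, because it is not a head and so is the first vertex of a path.

Finally, each cycle contains a vertex $x\in V_1$, and $x$ has at least $n^{1/3}$ neighbors in $Q$. So for each cycle we can delete the arc leaving $x$ and join $x$ to a vertex of $Q$, using different vertices of $Q$ for different cycles. The result is a spanning tree of $H$. All its vertices outside $B$ have degree at most two, and $r$ is a leaf unless $r\in B$. It is therefore an $(r,t)$-tree.
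\end{proof}

\end{document}
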